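# Concatenated integers and transcendental numbers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The oldest simple examples of normal numbers are obtained by writing integers one after the other. Fix an integer $b\ge 2$ and denote by $(c)_b$ the word formed by the $b$-ary digits of a positive integer $c$. With a sequence $\mathbf c=(c_n)_{n\ge1}$ of positive integers we associate the real number
$$\xi(\mathbf c)=0.(c_1)_b(c_2)_b(c_3)_b\ldots$$
Champernowne [6] proved that it is normal when $b=10$ and $c_n=n$. Copeland and Erdős [8] obtained normality to base $b$ whenever $\mathbf c$ enumerates a sufficiently dense set, for instance the primes. Davenport and Erdős [10] treated the values of integer-valued polynomials. Nakai and Shiokawa [17] treated $c_n=\lfloor g(n)\rfloor$, where $g$ is any non-constant real polynomial with $g(n)\ge1$. All the classical examples are expected to be transcendental.

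In 1937, Mahler [14] confirmed this for integer-valued polynomials. His proof rests on the fact that the terms with a given number of digits can be summed in closed form, which produces very good rational approximations. He returned to the method in [15], and Amou [4] made it quantitative. Such a summation is no longer available when the polynomial has an irrational linear coefficient, or when its argument runs through a non-periodic set.

In another direction, Ferenczi and Mauduit [11] and Adamczewski, Bugeaud and Luca [1, 2] proved the transcendence of irrational numbers whose expansions contain long repetitions near the beginning. Repetitions with a few mismatches can also be allowed, as in the work of Corvaja and Zannier [9], of Luca, Ouaknine and Worrell [13], and of Nguyen [18]. In a concatenation of distinct integers, however, no block of terms ever occurs twice.

Our observation is that many such concatenations contain a bounded number of long blocks that are *linearly dependent*, and that this is enough for the Subspace Theorem. We deduce the transcendence, in every base, of the following numbers.

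- The number of Nakai and Shiokawa attached to any real polynomial whose coefficients in degree at least two are rational. An example is $0.1\,2\,4\,5\,7\,8\,9\,11\,12\,14\ldots$, formed with the integers $\lfloor n\sqrt2\rfloor$.
- The concatenation of the values of a non-constant polynomial along any set of positive upper density and linear complexity, or along any automatic set that is not of polylogarithmic size.
- Levin's normal number of small discrepancy [12].

Each of the first two results contains Mahler's transcendence theorem. To our knowledge, all three are new. They fall short of a complete solution: we obtain nothing for the primes, nor for $\lfloor\sqrt2\,n^2\rfloor$.

Section 2 contains the Diophantine criterion, which is adapted to concatenations in Section 3. Sections 4 and 5 deal with the numbers of Nakai and Shiokawa and with those of Copeland and Erdős. Levin's number is considered in Section 6.

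## 2. The transcendence criterion

We need the following version of the Subspace Theorem, due to Schlickewei [19]. Absolute values are normalized by $|p|_p=1/p$, and $H(\mathbf x)$ is the maximum of the absolute values of the coordinates of $\mathbf x$.

**Theorem A.** *Let $n\ge2$ and let $S$ be a finite set of places of $\mathbf Q$ containing $\infty$. For $v\in S$, let $L_{1,v},\ldots,L_{n,v}$ be linearly independent linear forms in $n$ variables, with real algebraic coefficients if $v=\infty$ and with rational coefficients otherwise. Then, for every $\delta>0$, the non-zero solutions $\mathbf x\in\mathbf Z^n$ of*
$$\prod_{v\in S}\prod_{i=1}^n|L_{i,v}(\mathbf x)|_v\le H(\mathbf x)^{-\delta}$$
*lie in finitely many proper subspaces of $\mathbf Q^n$.*

We write $\|x\|$ for the distance from $x$ to the nearest integer.

**Theorem 2.1.** *Let $\xi$ be a real number, $r$ a positive integer and $\varepsilon>0$. Assume that, for infinitely many $N$, there is a non-zero integer*
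$$q_N=\sum_{i=1}^r\lambda_{i,N}\,b^{e_{i,N}}$$
*with $\|q_N\xi\|\le b^{-\varepsilon N}$, where the $\lambda_{i,N}$ and $e_{i,N}$ are integers satisfying*
$$0\le e_{i,N}\le N,\qquad \log(1+|\lambda_{i,N}|)=o(N).\tag{2.1}$$
*Then $\xi$ is rational or transcendental.*

Statements of this kind are familiar to specialists; see [9], and [5] for denominators with few digits. We claim no novelty for this one, but we prove it in the form that we use.

**Lemma 2.2.** *Let $\theta_1,\ldots,\theta_r$ be real algebraic numbers and $\varepsilon>0$. For $N$ in an infinite set, let $x_i=\lambda_{i,N}b^{e_{i,N}}$ satisfy (2.1) and let $p=p_N$ be an integer. Then the inequalities*
$$0<|\theta_1x_1+\cdots+\theta_rx_r-p|\le b^{-\varepsilon N}\tag{2.2}$$
*hold for only finitely many $N$.*

**Proof.** The statement is clear for $r=0$. Consider a counterexample with $r$ minimal, and keep only the $N$ for which (2.2) holds. No non-trivial rational linear relation between $x_1,\ldots,x_r$ can hold for infinitely many $N$, since it would allow us to eliminate one of the $x_i$ from (2.2). In particular, the $x_i$ are non-zero for large $N$.

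Let $S$ consist of $\infty$ and the primes dividing $b$. Then
$$\prod_{v\in S}|x_i|_v\le|\lambda_{i,N}|=b^{o(N)}.\tag{2.3}$$
We apply Theorem A to $\mathbf x=(x_1,\ldots,x_r,p)$. At the finite places we take the coordinate forms. At $\infty$ we take $x_1,\ldots,x_r$ and $L=\sum\theta_ix_i-p$. For large $N$ we have $H(\mathbf x)\le b^{2N}$, and the double product is at most $b^{-\varepsilon N/2}$ by (2.2) and (2.3). Hence a fixed non-trivial rational relation between the coordinates of $\mathbf x$ holds for infinitely many $N$.

This relation must involve $p$. For these $N$ we can therefore write
$$L=\theta_1'x_1+\cdots+\theta_r'x_r$$
with fixed real algebraic numbers $\theta'_i$. Since $L\ne0$, we may assume that $\theta'_1\ne0$. If $r=1$, then $|L|\ge|\theta_1'|$, which contradicts (2.2).

If $r\ge2$, we apply Theorem A to $(x_1,\ldots,x_r)$, with the forms $L,x_2,\ldots,x_r$ at $\infty$ and the coordinate forms elsewhere. Since $|x_1|\ge1$, the double product is again at most $b^{-\varepsilon N/2}$. We obtain a non-trivial relation between $x_1,\ldots,x_r$ for infinitely many $N$, a contradiction. ∎

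**Proof of Theorem 2.1.** Suppose that $\xi$ is algebraic, and let $p_N$ be an integer nearest to $q_N\xi$. Lemma 2.2 with $\theta_1=\cdots=\theta_r=\xi$ gives $q_N\xi=p_N$ for large $N$. As $q_N\ne0$, the number $\xi$ is rational. ∎

## 3. A criterion for concatenated sequences

Let $\mathbf c$ be a sequence of positive integers, and let $P(u)$ denote the total number of digits of $c_1,\ldots,c_u$. A *relation* in $\mathbf c$ consists of positive integers $k$ and $L$, of integers $0\le u_1<\cdots<u_r$ with $r\ge2$, and of non-zero integers $\lambda_1,\ldots,\lambda_r$, such that:

(i) the integer $c_n$ has exactly $k$ digits for $u_1<n\le u_r+L$;

(ii) we have $\lambda_1c_{u_1+j}+\cdots+\lambda_rc_{u_r+j}=0$ for $1\le j\le L$;

(iii) the sum $\Lambda=|\lambda_1|+\cdots+|\lambda_r|$ is less than $b^{k(u_r-u_{r-1})}$.

By Condition $(*)$ we mean the existence of a sequence of relations along which $L$ tends to infinity, $r$ is bounded, and
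$$P(u_r)=O(kL),\qquad\log\Lambda=o(kL).$$

**Theorem 3.1.** *If $\mathbf c$ satisfies Condition $(*)$, then $\xi(\mathbf c)$ is rational or transcendental. It is transcendental if, moreover, the number of distinct terms of $\mathbf c$ with $k$ digits is an unbounded function of $k$.*

**Proof.** Write $\xi=\xi(\mathbf c)$ and consider one of the relations. By (i), there are integers $m_i$ such that
$$0\le b^{P(u_i)}\xi-m_i-\sum_{j=1}^Lc_{u_i+j}\,b^{-kj}\le b^{-kL}\qquad(1\le i\le r).\tag{3.1}$$
Put $q=\sum\lambda_ib^{P(u_i)}$. It follows from (ii) and (3.1) that $\|q\xi\|\le\Lambda b^{-kL}$. By (i) and (iii), we also have
$$|q|\ge b^{P(u_r)}-\Lambda\, b^{P(u_{r-1})}>0.$$
Choose a positive integer $C$ such that $P(u_r)\le CkL$ throughout the sequence, and put $N=CkL$. For large $L$ we get $\|q\xi\|\le b^{-N/(2C)}$, and Theorem 2.1 gives the first assertion.

If $\xi$ is rational, the word $(c_1)_b(c_2)_b\ldots$ is eventually periodic. The number of its factors of length $k$ is then bounded independently of $k$. This gives the second assertion. ∎

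## 4. The numbers of Nakai and Shiokawa

Let $\mathcal P$ be the set of real polynomials whose coefficients in degree at least two are rational. We can treat several such polynomials at once, with no Diophantine assumption on their other coefficients.

**Theorem 4.1.** *Let $g_1,\ldots,g_s$ be in $\mathcal P$ and $F_1,\ldots,F_s$ in $\mathbf R[x,y]$. Assume that the numbers*
$$c_n=\sum_{i=1}^sF_i\bigl(n,\lfloor g_i(n)\rfloor\bigr)\qquad(n\ge1)$$
*are positive integers and that $c_n\sim\gamma n^d$ for some $\gamma,d>0$. Then $\xi(\mathbf c)$ is transcendental.*

This applies, for instance, to $c_n=\lfloor n\sqrt2\rfloor^2+n\lfloor n\pi\rfloor$. The case $s=1$, $F_1=y$ reads as follows.

**Corollary 4.2.** *Let $g\in\mathcal P$ be non-constant, with $g(n)\ge1$ for $n\ge1$. Then $0.(\lfloor g(1)\rfloor)_b(\lfloor g(2)\rfloor)_b\ldots$ is transcendental.*

The proof uses finite differences whose step is the denominator of a good rational approximation. This device was applied to Hecke–Mahler series by Luca, Ouaknine and Worrell [13]. We denote by $E$ the shift, defined by $(E\phi)(n)=\phi(n+1)$.

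**Lemma 4.3.** *Let $g\in\mathcal P$ and $F\in\mathbf R[x,y]$, and put $\phi(n)=F(n,\lfloor g(n)\rfloor)$. There are positive integers $m$ and $D$ with the following property. For every integer $Q\ge1$, there is an integer $q$ with $1\le q\le mQ$ such that, for every $Z$, the function $(E^q-1)^D\phi$ is non-zero at no more than $Dm(1+Z/Q)$ of any $Z$ consecutive integers.*

**Proof.** Write $g(x)=h(x)+\alpha x+\beta$ with $h\in\mathbf Q[x]$, and let $m$ be a common denominator of the coefficients of $h$. Then $h(n+mt)-h(n)$ is an integer for all integers $n$ and $t$. Fix a positive integer $D>\deg F\cdot\max(1,\deg h)$.

Among $m,2m,\ldots,Qm$, choose $q$ for which $\|q\alpha\|$ is minimal. Write $q\alpha=p+\theta$ with $p\in\mathbf Z$ and $|\theta|=\|q\alpha\|$. Call $n$ *exceptional* if $\lfloor g(n)+\theta\rfloor\ne\lfloor g(n)\rfloor$. This means that $g(n)$ lies, modulo one, in a fixed half-open arc of length $|\theta|$. If $n$ and $n+mt$ are both exceptional with $t\ge1$, then $\|mt\alpha\|<|\theta|$, so that $t>Q$. Thus any $Z$ consecutive integers include at most $m(1+Z/Q)$ exceptional ones.

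Suppose that none of $n,n+q,\ldots,n+(D-1)q$ is exceptional. Then
$$\lfloor g(n+jq)\rfloor=\lfloor g(n)\rfloor+h(n+jq)-h(n)+jp\qquad(0\le j\le D).$$
In this range, $\phi(n+jq)$ is therefore a polynomial in $j$ of degree less than $D$. Hence $(E^q-1)^D\phi(n)=0$, and the lemma follows. ∎

**Proof of Theorem 4.1.** Fix $\eta\in(0,1)$ with $(1+\eta)^d<b^{1/2}$. For a large integer $k$, put
$$X=\lfloor(b^{k-1/2}/\gamma)^{1/d}\rfloor.$$
Since $c_n\sim\gamma n^d$, the term $c_n$ has exactly $k$ digits for $X\le n\le(1+\eta)X$, and at most $k$ digits for $n<X$.

Let $m_i$ and $D_i$ be given by Lemma 4.3 for $\phi_i(n)=F_i(n,\lfloor g_i(n)\rfloor)$. We apply that lemma with
$$Q=\Bigl\lfloor\frac{\eta X}{2(m_1D_1+\cdots+m_sD_s)}\Bigr\rfloor$$
and obtain integers $q_1,\ldots,q_s$. Write
$$T=\prod_{i=1}^s(E^{q_i}-1)^{D_i}=\lambda_1E^{v_1}+\cdots+\lambda_rE^{v_r},$$
where the $\lambda_i$ are non-zero integers and $0=v_1<\cdots<v_r\le\eta X/2$. We have $2\le r\le\Lambda\le2^{D_1+\cdots+D_s}$.

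Each $T\phi_i$ is a linear combination of a bounded number of shifts of $(E^{q_i}-1)^{D_i}\phi_i$. Since $X/Q$ is bounded, the sequence $T\mathbf c$ has a bounded number of non-zero terms with index in $(X,X+\eta X/2]$. Consequently there are integers $u\ge X$ and $L\gg X$, with $u+L\le X+\eta X/2$, such that
$$\sum_{i=1}^r\lambda_i\,c_{u+v_i+j}=0\qquad(1\le j\le L).$$
Here the implied constant does not depend on $k$.

With $u_i=u+v_i$, this is a relation as soon as $b^k>\Lambda$. Since $P(u_r)\le2kX$, Condition $(*)$ holds.

Finally, for any fixed $J\ge1$, the terms of index $\lfloor(1+j\eta/J)X\rfloor$, with $0\le j\le J$, are distinct and have $k$ digits when $k$ is large. We conclude by Theorem 3.1. ∎

## 5. The numbers of Copeland and Erdős

In this section, $A=\{a_1<a_2<\cdots\}$ is an infinite set of positive integers, and $A(Y)$ is the number of its elements not exceeding $Y$. Further, $f$ is a non-constant real polynomial mapping $A$ into the positive integers. We study
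$$\xi(A,f)=0.(f(a_1))_b(f(a_2))_b(f(a_3))_b\ldots$$

Condition $(**)$ on $A$ asks for a number $\delta\in(0,1)$ with the following property. For every positive integer $R$, there are $\varepsilon>0$ and arbitrarily large $Y$ for which one can find integers $\ell\ge1$ and $x_1<\cdots<x_R$ such that:

(a) the intervals $[x_i,x_i+\ell)$ are contained in $[\delta Y,Y]$;

(b) the set $B=\{y\in[0,\ell):x_i+y\in A\}$ does not depend on $i$;

(c) the set $B$ has at least $\varepsilon A(Y)$ elements.

In other words, a pattern carrying a positive proportion of the elements of $A$ up to $Y$ occurs as many times as we wish.

**Theorem 5.1.** *If $A$ satisfies Condition $(**)$, then $\xi(A,f)$ is transcendental.*

**Proof.** Let $d$ be the degree of $f$, and put $c_n=f(a_n)$. For large $Y$, the polynomial $f$ is increasing on $[\delta Y,Y]$, and $f(Y)/f(\delta Y)$ is bounded. Hence there is an integer $T$, depending only on $b$, $f$ and $\delta$, such that at most $T$ of the intervals
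$$I_k=\{x\in[\delta Y,Y]:b^{k-1}\le f(x)<b^k\}$$
are non-empty. Put $s=(d+2)^2$, and apply Condition $(**)$ with $R=T((d+1)s+1)$.

We can cut $[0,\ell)$ into at most $RT$ intervals $J$ such that every translate $x_i+J$ lies in a single $I_k$. Choose one of them containing
$$L\ge\frac{\varepsilon A(Y)}{RT}\tag{5.1}$$
elements $y_1<\cdots<y_L$ of $B$. By (b), there are integers $u_1<\cdots<u_R$ such that
$$a_{u_i+j}=x_i+y_j\qquad(1\le i\le R,\ 1\le j\le L).\tag{5.2}$$

At least $(d+1)s+1$ of the translates $x_i+J$ lie in the same $I_k$. We keep every $s$-th of these, starting with the first, and renumber. This leaves indices $1,\ldots,r$, with $r=d+2$, for which $u_{i+1}-u_i\ge s$. Since $I_k$ is an interval, property (i) of Section 3 holds.

Now set
$$V=\prod_{1\le i<j\le r}(x_j-x_i),\qquad\lambda_i=\frac{V}{\prod_{j\ne i}(x_i-x_j)}.$$
The $\lambda_i$ are non-zero integers. A divided difference of order $d+1$ annihilates every polynomial of degree $d$, so $\sum_i\lambda_if(x_i+y)=0$ for all $y$. Together with (5.2), this gives (ii).

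For large $Y$ we have $b^k>f(\delta Y)\ge Y^{1/2}$. Therefore
$$\Lambda\le(d+2)\,Y^{(d+1)(d+2)/2}<Y^{s/2}<b^{ks},$$
which gives (iii). As $L$ tends to infinity by (5.1), it also gives $\log\Lambda=o(kL)$.

For large $Y$, the terms $f(a)$ with $a\in A$ and $a\le Y$ do not exceed $f(Y)$, and so have at most $k+T\le2k$ digits. By (5.1),
$$P(u_r)\le2kA(Y)\le\frac{2RT}{\varepsilon}\,kL.$$
Thus $\mathbf c$ satisfies Condition $(*)$. It has at least $L$ distinct terms with $k$ digits, and Theorem 3.1 applies. ∎

### 5.1 Sets of linear complexity

Let $p_A(\ell)$ be the number of distinct factors of length $\ell$ in the characteristic word of $A$. The set $A$ has *linear complexity* if $p_A(\ell)\le C\ell$ for some $C$ and all $\ell\ge1$.

**Theorem 5.2.** *If $A$ has linear complexity and positive upper density, then $\xi(A,f)$ is transcendental.*

For $A=\{1,2,3,\ldots\}$ this is Mahler's theorem. The hypotheses also hold for the set of occurrences of a letter in a Sturmian word or in a fixed point of a primitive morphism (see [3]). In these examples $A$ has bounded gaps, so $0.(a_1)_b(a_2)_b\ldots$ is also normal to base $b$ by [8].

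**Proof.** Choose $\delta>0$ such that $A(Y)\ge2\delta Y$ for arbitrarily large integers $Y$, and consider such a $Y$. Given $R$, fix $K\ge\max(5,4CR)/\delta$ and put $\ell=\lfloor Y/K\rfloor$. Call *window* any interval $[x,x+\ell)$ contained in $[\delta Y,Y]$, with $x$ an integer. There are at most $Y$ windows.

For large $Y$, the interval $[\delta Y+\ell,Y-\ell]$ contains at least $\delta Y-2\ell-2\ge\delta Y/2$ elements of $A$. Each of them lies in $\ell$ windows. Hence the windows contain at least $\delta\ell Y/2$ elements of $A$, counted with multiplicity.

The windows with fewer than $\delta\ell/4$ elements of $A$ contribute at most $\delta\ell Y/4$ to this count. So at least $\delta Y/4$ windows contain $\delta\ell/4$ or more elements of $A$. They display at most $CY/K$ different words, and one of these words thus occurs in at least $\delta K/(4C)\ge R$ of them.

This proves Condition $(**)$ with $\varepsilon=\delta/(8K)$, and Theorem 5.1 applies. ∎

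### 5.2 Automatic sets

Let $h\ge2$ be an integer, not necessarily related to $b$. The set $A$ is *$h$-automatic* if the base-$h$ representations of its elements are recognized by a finite automaton [3]. For these sets the density assumption can be weakened considerably.

**Theorem 5.3.** *Let $A$ be $h$-automatic. Assume that there is $c>0$ such that $A(Y)\ge Y^c$ for arbitrarily large $Y$. Then $\xi(A,f)$ is transcendental.*

By Cobham's work [7], the automatic sets left out are those for which $A(Y)$ is bounded by a power of $\log Y$. They include the powers of $2$. Mahler [16] proved that the decimal number $0.1\,2\,4\,8\,16\,32\ldots$ is irrational, but our method does not give its transcendence.

**Proof.** For integers $x\ge1$ and $j\ge0$, put
$$B_j(x)=\{y\in[0,h^j):xh^j+y\in A\},\qquad M_j=\max_{x\ge1}|B_j(x)|.$$
Call $x$ and $x'$ equivalent if $B_j(x)=B_j(x')$ for all $j$. Since $A$ is automatic, there is a finite number $\sigma$ of classes. Choose $w$ such that every class has an element less than $h^w$. We have
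$$M_{j+1}\le hM_j,\qquad A(h^j)\le1+h(M_0+\cdots+M_{j-1}).\tag{5.3}$$

By the hypothesis and (5.3), the sequence $M_j/\rho^j$ is unbounded for some $\rho>1$. Hence there are infinitely many $j$ such that $M_j\ge1$ and
$$M_i\le\rho^{\,i-j}M_j\qquad(0\le i\le j).\tag{5.4}$$
For such a $j$, choose $x<h^w$ with $|B_j(x)|=M_j$, and put $Y=(x+1)h^j$. By (5.3) and (5.4), we have $A(Y)\le A(h^{j+w})\le CM_j$, where $C$ does not depend on $j$.

Given $R$, fix an integer $t$ with $\rho^t\ge2\sigma R$, and take $j\ge t$. Cut $[xh^j,Y)$, which is contained in $[Y/2,Y]$, into $h^t$ intervals of the form $[x'h^{j-t},(x'+1)h^{j-t})$. Together they contain $M_j$ elements of $A$, and by (5.4) none contains more than $\rho^{-t}M_j$.

The intervals with fewer than $M_j/(2h^t)$ elements of $A$ account for at most $M_j/2$ elements. Hence at least $\rho^t/2\ge\sigma R$ intervals contain $M_j/(2h^t)$ or more. For $R$ of these, the integers $x'$ are equivalent.

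This proves Condition $(**)$ with $\delta=1/2$, $\ell=h^{j-t}$ and $\varepsilon=1/(2Ch^t)$. We conclude by Theorem 5.1. ∎

## 6. Levin's number

Levin [12] used Pascal's triangle modulo $2$ to construct a number $\alpha$, normal to base $b$, for which the first $N$ terms of the sequence $(b^n\alpha)$ modulo one have discrepancy $O((\log N)^2/N)$. We recall his definition.

For $i,j\ge1$, let $p_{i,j}\in\{0,1\}$ be the residue of $\binom{i+j-2}{j-1}$ modulo $2$. If $n=\sum_{j\ge1}e_jb^{j-1}$ is the $b$-ary expansion of an integer $n\ge0$, define $d_i(n)\in\{0,\ldots,b-1\}$ by
$$d_i(n)\equiv\sum_{j\ge1}p_{i,j}\,e_j\pmod b.$$
The expansion of $\alpha$ is $0.W_2W_4W_8\ldots$, where, for $k$ a power of $2$, the word $W_k$ is the concatenation of the words $d_1(n)\ldots d_k(n)$ for $n=0,1,\ldots,b^k-1$.

**Theorem 6.1.** *Levin's number $\alpha$ is transcendental, for every base $b\ge2$.*

**Proof.** Let $k\ge4$ be a power of $2$. By Lucas' theorem, $p_{i,j}=1$ exactly when the binary expansions of $i-1$ and $j-1$ have no digit $1$ in a common position. For $1\le i\le k$, we thus have $p_{i,k}=1$ exactly when $i=1$, and $p_{i,k-1}=1$ exactly when $i\le2$.

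Put $L=b^{k-2}$ and
$$u_1=0,\qquad u_2=L,\qquad u_3=bL,\qquad u_4=(b^2-b+1)L.$$
Let $0\le n<L$. Adding $u_1,u_2,u_3,u_4$ to $n$ leaves $d_3(n),\ldots,d_k(n)$ unchanged. It translates the pair $(d_1(n),d_2(n))$ modulo $b$ by $(0,0)$, $(1,1)$, $(1,0)$, $(0,1)$, respectively. Therefore, for $1\le i\le k$, we have the equality of integers
$$d_i(n+u_1)+d_i(n+u_2)=d_i(n+u_3)+d_i(n+u_4).\tag{6.1}$$

Let $P\le kb^k$ be the number of digits preceding $W_k$, and put
$$q=b^P\bigl(b^{ku_1}+b^{ku_2}-b^{ku_3}-b^{ku_4}\bigr).$$
This integer is negative. Arguing as in (3.1), we deduce from (6.1) that $\|q\alpha\|\le4b^{-kL}$.

Theorem 2.1 now applies with $r=4$, $N=2kb^k$ and $\varepsilon=1/(4b^2)$. Since $\alpha$ is normal to base $b$, it is irrational, and hence transcendental. ∎
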